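\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The split property for summable power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

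\begin{abstract}
The dynamics of a spin chain interaction with decay exponent $\beta>2$ preserves the split property of every factor state, and we show that this fails at $\beta=2$. For gapped ground states of short-range interactions we lower the threshold to $\beta>1$, the whole summable range. We also prove that every gapped ground state of a two-body interaction with $\beta>1$ is split, and remains split under two-body dynamics with $\beta>1$. For these interactions we deduce that the $\zz_2$-index is an invariant of gapped phases and that the entanglement entropy obeys an area law.
\end{abstract}

\maketitle

\section{Introduction}

Ogata's $\zz_2$-index \cite{O} separates symmetry protected topological (SPT) phases of spin chains with time reversal symmetry. It is defined for pure states with the split property, which Matsui \cite{M13} derived for gapped ground states of finite-range interactions from the area law of Hastings \cite{H07}. To use the index for long-range interactions, one needs to know that ground states are split and that deformations keep them so.

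\medskip

Moon \cite{Moon} proved that the dynamics of an interaction with decay exponent $\beta>3$ preserves the split property, and deduced invariance of the index under stretched exponential decay. Kuwahara and Saito \cite{KS} then proved an area law for gapped few-body interactions, which in the two-body case requires $\beta>2$. Infinite-volume versions, which give the split property, are due to Ukai \cite{U} and to Liu, Yi, Zhou and Zou \cite{LYZZ}. These results use that the interaction between two half-chains is bounded, which fails in general for $\beta\le 2$. Kim and Kuwahara \cite{KK} recently obtained size-dependent entropy bounds for Kac-normalized models with exponent below the dimension. To our knowledge, the range $1<\beta\le2$ has remained open.

\medskip

This paper treats that range. Our extension of Moon's theorem is Theorem \ref{thm:main}. For arbitrary split factor states the threshold is exactly $\beta>2$. Sufficiency is the familiar bounded boundary situation, and necessity is Proposition \ref{prop:sharp}. For gapped ground states of interactions with exponent above $2$, the split property survives the dynamics of every many-body interaction with $\beta>1$. For split gapped ground states of any interaction with exponent above $1$, it survives all few-body dynamics with $\beta>1$.

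\medskip

Theorem \ref{thm:split} shows that the split hypothesis is automatic for gapped ground states of two-body interactions with $\beta>1$. No translation invariance or regularity of the couplings is assumed. One may add few-body terms with exponent above $3/2$ and arbitrary terms with exponent above $2$. For this class the $\zz_2$-index is constant along gapped paths (Theorem \ref{thm:index}) and the area law holds (Corollary \ref{cor:area}). We do not settle whether gapped ground states of arbitrary many-body interactions with $1<\beta\le 2$, or of few-body interactions with $1<\beta\le3/2$, are split.

\medskip

The proofs rest on a Lieb-Robinson bound that grows only like $\exp(Ct^\eta)$, $\eta<1$, for every $\beta>1$. The bound of \cite{HK} grows exponentially, and the known polynomial light cones require $\beta>2$ \cite{Tran}. Exponential growth costs part of the decay exponent in ground state estimates \cite{HK,WH}, a loss we cannot afford. With the new bound we show that a gap excludes nontrivial centralizing sequences in the half-chain factor. The classification of injective factors then forces type I. Matsui \cite{M08} used strong stability of injective factors for a related purpose, together with Haag duality, which we do not need. The principle that weak couplings enter through their square sum is also central in \cite{KK}.

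\subsection{Notations and assumptions}

Let $\A$ be the quasi-local algebra on $\zz$ with onsite algebra $M_d(\mathbb C)$. We write $\A_X$ for the subalgebra of $X\subset\zz$ and $\A_{loc}$ for the local observables, and set $L=(-\infty,0]$, $R=[1,\infty)$. The letter $\La$ denotes a finite interval. A state is \emph{split} if it is quasi-equivalent ($\sim$) to a product of a state of $\A_L$ and a state of $\A_R$. We omit representations from the notation, and put $\Cov_\omega(A,B)=\omega(AB)-\omega(A)\omega(B)$.

An interaction assigns to each finite $Z$ a self-adjoint $\Phi(Z,t)\in\A_Z$, continuous in $t\in[0,1]$. It is \emph{$k$-body} if $\Phi(Z,t)=0$ for $|Z|>k$. For $\beta>1$ let
\[
F_\beta(x)=(1+|x|)^{-\beta},\qquad
\norm{\Phi}_\beta=\sup_{x,y}\frac1{F_\beta(x-y)}\sum_{Z\ni x,y}\sup_t\norm{\Phi(Z,t)} .
\]
This is the norm $\norm{\cdot}_{0,\beta}$ of \cite{Moon}. We abbreviate $F=F_\beta$. It is summable, $F*F\le C_\beta F$ with $C_\beta\ge1$, and
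\begin{equation}\label{eq:sums}
\sum_{x\le0<y,\ y-x>r}F_\beta(x-y)^2\le C(1+r)^{2-2\beta},\qquad
\sum_{x\le0<y,\ y-x>r}F_{\beta+1}(x-y)\le C(1+r)^{1-\beta}.
\end{equation}
If $\norm\Phi_\beta<\infty$, the Heisenberg evolutions $\tau^\La_{t,s}$ of $H_\La(t)=\sum_{Z\subset\La}\Phi(Z,t)$ converge pointwise in norm to automorphisms $\tau_{t,s}$ \cite[Section 3]{NSY}. We write $\tau_t=\tau_{t,0}$, so that $\tau_t=\tau_s\circ\tau_{t,s}$. For time-independent interactions all real times are allowed.

Let $\E_X$ be the normalized partial trace over $X$. For $A\in\A\otimes M_n(\mathbb C)$ put
\[
v_x(A)=\sup\{\norm{[A,U]}:U\in\A_{\{x\}}\text{ unitary}\},
\]
a form of the local Lipschitz constants of \cite{DMTL}. Since $\E_{\{x\}}$ is an average over unitaries, for finite $X$ and $B\in\A_X$ we have
\begin{equation}\label{eq:v}
\norm{A-\E_XA}\le\sum_{x\in X}v_x(A),\qquad \norm{[A,B]}\le2\norm B\sum_{x\in X}v_x(A).
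\end{equation}
For any $X$, $v_z(\E_XA)$ vanishes if $z\in X$ and is at most $v_z(A)$ otherwise.

For a time-independent $\Psi$ with $\norm\Psi_\beta<\infty$, let $\ad_\Psi(A)=\sum_Z[\Psi(Z),A]$. A state $\omega$ is a \emph{gapped ground state}, with gap $\gamma>0$, if
\begin{equation}\label{eq:gap}
\omega(A^*\ad_\Psi(A))\ge\gamma\big(\omega(A^*A)-|\omega(A)|^2\big),\qquad A\in\A_{loc}.
\end{equation}
Ground states are defined by \eqref{eq:gap} with $\gamma=0$. A gapped ground state is pure and invariant, and its GNS Hamiltonian satisfies $H_\omega\ge\gamma(1-|\Omega\rangle\langle\Omega|)$, where $\Omega$ is the cyclic vector (see the Appendix). Other ground states are allowed to exist.

\begin{definition}\label{def:adm}
Fix $\beta>1$, $k\in\mathbb N$ and $K\ge\gamma>0$. A time-independent interaction is \textbf{admissible} if $\Psi=\Psi_1+\Psi_2+\Psi_3$, where
\begin{enumerate}
\item $\Psi_1$ is two-body and $\norm{\Psi_1}_\beta\le K$;
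\item $\Psi_2$ is $k$-body, $\norm{\Psi_2}_\beta\le K$, and $\sum_{Z\ni x,\ \diam Z\ge r}\norm{\Psi_2(Z)}\le K(1+r)^{1/2-\beta}$ for all $x$ and $r\ge0$;
\item $\norm{\Psi_3}_{\beta+1}\le K$.
\end{enumerate}
We denote by $\G=\G(d,\beta,k,K,\gamma)$ the set of ground states with gap $\gamma$ of admissible interactions.
\end{definition}

Condition (2) holds for some $K$ if $\Psi_2$ is $k$-body with $\norm{\Psi_2}_{\beta+1/2}<\infty$. It also holds, for suitable parameters, for all the Hamiltonians of \cite{LYZZ}. Constants $C$ depend only on $d$ and on the exponents, norms, body numbers and gaps in the statement at hand.

\section{Split states}

\subsection{Lieb-Robinson bounds with subexponential growth}

\begin{lemma}\label{lem:LR}
Let $\beta>1$, $\norm\Phi_\beta\le K$ and $\eta=\log_2(1+1/\beta)<1$. There is $C=C(\beta,K)$ such that, with $D(t)=\exp(C(1+|t|)^\eta)$,
\begin{equation}\label{eq:LR}
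v_y(\tau_{t,s}(A))\le D(t-s)\sum_zF(y-z)v_z(A)
\end{equation}
for all $n$, all $A\in\A\otimes M_n(\mathbb C)$ and all $y,s,t$.
\end{lemma}

\begin{proof}
Let $A(s)=\tau^\La_{t,s}(A)$ with $A$ supported in $\La$. For a unitary $U$ at $y$,
\[
\partial_s[A(s),U]=-i[H_\La(s),[A(s),U]]+i[A(s),[H_\La(s),U]].
\]
The first term generates isometries. By \eqref{eq:v}, the second has norm at most $4K(F*v(A(s)))(y)$. Iterating the resulting integral inequality gives \eqref{eq:LR} with $e^{4KC_\beta|t-s|}$ in place of $D(t-s)$. This passes to infinite volume, and then to quasi-local $A$ through the approximants $\E_{\La^c}A$.

We improve the constant by a doubling argument, modelled on those for matrices with polynomial off-diagonal decay \cite{Br,J}. Suppose \eqref{eq:LR} holds with a constant $D\ge2$ whenever $|t-s|\le T$. Given $y$, let $I=\{z:DF(y-z)>2\}$. For these times,
\[
v_y(\tau_{t,s}(A))\le2\norm{A-\E_IA}+v_y(\tau_{t,s}(\E_IA))\le(g*v(A))(y),\qquad g=\min(2,DF).
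\]
We have $\norm g_1\le CD^{1/\beta}$. In each term of $(g*g)(x)$, one of the two arguments has modulus at least $|x|/2$. Hence
\[
g*g\le2^{\beta+1}\norm g_1DF\le CD^{1+1/\beta}F .
\]
Composing two evolutions, we obtain \eqref{eq:LR} for $|t-s|\le2T$ with constant $CD^{1+1/\beta}$. So there are valid constants $D_j$ for $T=2^j$ with $\log D_{j+1}\le C+2^\eta\log D_j$. This gives $\log D_j\le C2^{\eta j}$.
\end{proof}

\subsection{Gapped ground states and the split property}

Let $\omega\in\G$, with interaction $\Psi$ and dynamics $\tau$. We first recall a variance bound \cite{KAAV}. If $A=\sum_xA_x$ is a finite sum of self-adjoint onsite terms, then \eqref{eq:gap} and invariance give
\begin{equation}\label{eq:var}
2\gamma\Cov_\omega(A,A)\le\omega([A,\ad_\Psi(A)])\le4\sum_Z\norm{\Psi(Z)}\Big(\sum_{x\in Z}\norm{A_x}\Big)^2\le C\sum_x\norm{A_x}^2 .
\end{equation}

Fix a finite interval $X$. No constant below depends on it. Call $Z$ \emph{crossing} if it meets both $X$ and $X^c$. Fix a basis $(\sigma^\mu)$ of self-adjoint $d\times d$ matrices. For $x\in X$ and $y\notin X$ expand $\Psi_1(\{x,y\})=\sum_\mu A^\mu_{xy}\sigma_y^\mu$, where $A^\mu_{xy}\in\A_{\{x\}}$ is self-adjoint of norm at most $CF(x-y)$. For $y\notin X$ and $r\ge0$ define
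\[
N^\mu_{y,r}=\sum_{x\in X,\ |x-y|>r}\big(A^\mu_{xy}-\omega(A^\mu_{xy})\big),\qquad
n_r(y)=\sum_\mu\norm{N^\mu_{y,r}\Omega}+\sum_{\substack{Z\ni y\text{ crossing}\\ \diam Z>r}}\norm{\Psi_2(Z)},
\]
and let $n_r=0$ on $X$. The last sum is at most $K(1+\max(r,\operatorname{dist}(y,X)))^{1/2-\beta}$. Together with \eqref{eq:var} and \eqref{eq:sums}, this gives
\begin{equation}\label{eq:n}
\norm{n_r}_2\le C(1+r)^{1-\beta}.
\end{equation}
The extreme points of a crossing set lie on opposite sides of one of the two ends of $X$. So \eqref{eq:sums} also gives
\begin{equation}\label{eq:three}
\sum_{\substack{Z\text{ crossing}\\ \diam Z>r}}\norm{\Psi_3(Z)}\le C(1+r)^{1-\beta},\qquad
\sum_Z|Z\cap X|\,|Z\setminus X|\,\norm{\Psi_3(Z)}\le C .
\end{equation}

\begin{lemma}[Square summable correlations]\label{lem:cluster}
There is $\kappa:\zz\to[0,\infty)$ with $\norm\kappa_2\le C$ such that, for all finite $Y\subset X^c$ and all self-adjoint $A\in\A_X$ and $B\in\A_Y$,
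\[
|\Cov_\omega(A,B)|\le\norm{A\Omega}\,\norm B\sum_{y\in Y}\kappa(y).
\]
\end{lemma}

\begin{proof}
Let $\Psi^0$ consist of the non-crossing terms of $\Psi$ and the onsite fields $\sum_{x\in X}\sum_\mu\omega(A^\mu_{xy})\sigma^\mu_y$, $y\notin X$. Then $\norm{\Psi^0}_\beta\le C$, and its dynamics $\tau^0$ preserves $\A_{X^c}$. Moreover $\ad_\Psi=\ad_{\Psi^0}+[V,\cdot\,]$, where
\[
V=\sum_{z\notin X}\sum_\mu\sigma^\mu_zN^\mu_{z,0}+\sum_{Z\text{ crossing}}\big(\Psi_2(Z)+\Psi_3(Z)\big)
\]
converges in norm because $X$ is finite. Put $B_s=\tau^0_s(B)\in\A_{X^c}$. Duhamel's formula reads
\[
\tau_t(B)-B_t=i\int_0^t\tau_{t-s}([V,B_s])\,ds .
\]
Since $B_s$ commutes with each $N^\mu_{z,0}$, \eqref{eq:v} gives
\[
\norm{[V,B_s]\Omega}\le C\sum_{z\notin X}n(z)v_z(B_s),\qquad n(z)=n_0(z)+\sum_{Z\ni z\text{ crossing}}\norm{\Psi_3(Z)} .
\]
Set $n=0$ on $X$. Then $\norm n_2\le C$ by \eqref{eq:n} and \eqref{eq:three}. Now use $[A,B_t]=0$, the invariance of $\omega$ under $\tau$, and Lemma \ref{lem:LR} for $\tau^0$:
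\[
|\omega([A,\tau_t(B)])|\le2\norm{A\Omega}\,\norm{(\tau_t(B)-B_t)\Omega}\le C|t|D(t)\norm{A\Omega}\,\norm B\sum_{y\in Y}(F*n)(y).
\]
Insert this in the covariance bound \eqref{eq:cov} of the Appendix. The integral $\int wD$ is finite because $\eta<1$. Thus $\kappa=CF*n$ has the stated properties.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $T(A)=\sum_ia_i^*Aa_i$, for finitely many $a_i\in\A_X$ with $\sum_ia_i^*a_i=1$. Suppose that $\omega\circ T=\omega$ on $\A_X$, and write $\Delta=\omega\circ T-\omega$. Then
\begin{gather}
\gamma\Big(1-\sum_i|\omega(a_i)|^2\Big)\le\sum_{Z\text{ crossing}}\Delta(\Psi(Z)),\label{eq:en1}\\
\Big|\sum_{Z\text{ crossing},\ \diam Z>r}\Delta(\Psi_j(Z))\Big|\le C(1+r)^{1-\beta},\qquad j=1,2,3.\label{eq:en2}
\end{gather}
\end{lemma}

\begin{proof}
Sum \eqref{eq:gap} over $A=a_i$. The energy is $\sum_Z\Delta(\Psi(Z))$, and $\Delta$ vanishes on $\A_X$ and on $\A_{X^c}$. This proves \eqref{eq:en1}.

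Let $A\in\A_X$ and $B\in\A_Y$ be as in Lemma \ref{lem:cluster}. Then $\Delta(AB)=\Cov_\omega(T(A)-A,B)$. The Schwarz inequality $T(A)^2\le T(A^2)$ gives $\norm{T(A)\Omega}\le\norm{A\Omega}$. Therefore
\begin{equation}\label{eq:DeltaAB}
|\Delta(AB)|\le2\norm{A\Omega}\,\norm B\sum_{y\in Y}\kappa(y).
\end{equation}
For $j=1$, the sum in \eqref{eq:en2} equals $\sum_{y,\mu}\Delta(N^\mu_{y,r}\sigma^\mu_y)$. For $j=2$, expand each term into at most $d^{2k}$ products $AB$ with $\norm A\norm B\le C\norm{\Psi_2(Z)}$. In both cases \eqref{eq:DeltaAB} bounds the sum by $C\sum_y\kappa(y)n_r(y)$, and Cauchy-Schwarz with \eqref{eq:n} applies. For $j=3$ use \eqref{eq:three}.
\end{proof}

Let $\M$ be the von Neumann algebra generated by $\A_R$ in the GNS representation of $\omega$. For a unitary $u\in\M$, let $\omega^u$ be the state given by the vector $u\Omega$. The next statement says that $\Omega$ is determined by its right half and a window around the cut.

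\begin{proposition}\label{prop:rigid}
For every $\ep>0$ there are $r\in\mathbb N$ and $\delta>0$, depending only on $\ep$ and the parameters of $\G$, with the following property. If $\omega\in\G$, $u\in\M$ is unitary, and $\omega^u-\omega$ has norm less than $\delta$ on both $\A_R$ and $\A_{[-r,r]}$, then $|\ip{\Omega,u\Omega}|\ge1-\ep$.
\end{proposition}

\begin{proof}
Take $\delta\le1$. By Kaplansky's density theorem we may assume that $u\in\A_{[1,m]}$ for some $m$. Let $X=[1,m+r]$, and let $\rho,\rho'$ be the density matrices of $\omega,\omega^u$ on $\A_X$. We correct $u$ to a channel that preserves $\rho$ exactly, following the quantum coupling construction of Winter \cite{W}.

The matrix $\hat\rho=\rho'+(\rho-\rho')_+$ dominates both $\rho$ and $\rho'$, and $\tr(\hat\rho-\rho')\le\delta/2$. Put $b_0=\rho^{1/2}\hat\rho^{-1/2}$, with the inverse taken on the support. Then $\norm{b_0}\le1$ and $b_0\rho'b_0^*\le\rho$. Since $\hat\rho^{1/2}\ge\rho^{1/2}$,
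\[
\operatorname{Re}\tr(\rho'b_0)\ge\tr(\rho^{1/2}\hat\rho^{1/2})-\delta/2\ge1-\delta/2 .
\]
Choose a density matrix $\chi$ of which $\rho-b_0\rho'b_0^*$ is a nonnegative multiple. The channel
\[
\varrho\mapsto b_0\varrho b_0^*+\tr\big((1-b_0^*b_0)\varrho\big)\chi
\]
sends $\rho'$ to $\rho$. Let $b_0,b_1,\dots$ be Kraus operators for it. Then Lemma \ref{lem:energy} applies to $a_i=b_iu$. We have $\norm{a_0\Omega-u\Omega}^2\le\delta$ and $\sum_{i\ge1}\norm{a_i\Omega}^2\le\delta$. Hence $\sum_i|a_i\Omega\rangle\langle a_i\Omega|$ is within $3\sqrt\delta$ of $|u\Omega\rangle\langle u\Omega|$ in trace norm.

A crossing set of diameter at most $r$ is contained in $[-r,r]$, or else in $[m+1,\infty)$, where $\omega^u=\omega$. So $|\Delta(\Psi(Z))|\le4\sqrt\delta\norm{\Psi(Z)}$ for such a set, and these terms have total norm at most $6Kr$. Lemma \ref{lem:energy} now gives
\[
\gamma\big(1-|\omega(u)|^2-3\sqrt\delta\big)\le24Kr\sqrt\delta+C(1+r)^{1-\beta}.
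\]
Choose first $r$ large and then $\delta$ small.
\end{proof}

We use the following consequence of the work of Connes and Haagerup \cite{C74,C76,Ha}. \emph{A hyperfinite factor with separable predual which is not of type {\rm I} is not full. That is, it contains unitaries $u_j$ such that $\norm{\varphi(u_j^*\,\cdot\,u_j)-\varphi}\to0$ for every normal functional $\varphi$, while $u_j$ converges weakly to a scalar of modulus less than $1$.} Indeed, in types II and III$_\lambda$ with $0<\lambda\le1$ the factor absorbs the hyperfinite II$_1$ factor tensorially, and no factor of type III$_0$ is full \cite[Proposition 3.9]{C74}.

\begin{theorem}\label{thm:split}
Every gapped ground state of an admissible interaction is split. In particular, this holds for every two-body interaction with $\norm\Psi_\beta<\infty$ for some $\beta>1$.
\end{theorem}

\begin{proof}
The algebra $\M$ is hyperfinite with separable predual. It is a factor, because its center commutes with the irreducibly represented algebra $\A$. Suppose it is not of type I, and take $u_j$ as above. Then $\omega^{u_j}\to\omega$ in norm on $\A_R$. For $A\in\A_R$ and $B\in\A_L$, the choice $\varphi=\ip{\Omega,B\,\cdot\,\Omega}$ shows that $\omega^{u_j}(BA)\to\omega(BA)$. So $\omega^{u_j}\to\omega$ in norm on each $\A_{[-r,r]}$. Proposition \ref{prop:rigid} gives $|\ip{\Omega,u_j\Omega}|\to1$, a contradiction.

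Hence the GNS space factorizes as $\K_L\otimes\K_R$ with $\M=1\otimes B(\K_R)$, and $\A_L$ acts irreducibly on $\K_L$. Any unit product vector gives a product state equivalent to $\omega$.
\end{proof}

\subsection{Automorphic equivalence and the split property}

We say that a state $\omega$ satisfies the \emph{Poincar\'e inequality} if there is $P<\infty$ such that, with $Q=1-|\Omega\rangle\langle\Omega|$,
\begin{equation}\label{eq:P}
\norm{(Q\otimes1)A(\Omega\otimes\zeta)}^2\le P\sum_xv_x(A)^2
\end{equation}
for all $n$, all $A\in\A_{loc}\otimes M_n(\mathbb C)$ and all unit vectors $\zeta\in\mathbb C^n$. Any vector representing $\omega$ may be used in place of $\Omega$. The inequality extends to quasi-local $A$ through $\E_{\La^c}A$. By Young's inequality, it passes from $\omega$ to $\omega\circ\theta$ whenever the automorphism $\theta$ satisfies
\begin{equation}\label{eq:theta}
v(\theta(A))\le CF*v(A),\qquad A\in\A\otimes M_n(\mathbb C),\quad n\ge1 .
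\end{equation}

\begin{theorem}\label{thm:main}
Let $\tau$ be generated by $\Phi(\cdot,t)$ with $\norm\Phi_\beta<\infty$ and $\beta>1$, and let $\omega$ be a split factor state. Then $\omega\circ\tau_t$ is a split factor state for all $t\in[0,1]$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\beta>2$.
\item[(ii)] $\omega$ satisfies the Poincar\'e inequality.
\item[(iii)] $\omega$ is a gapped ground state of some $\Psi$ with $\norm\Psi_{\beta'}<\infty$, $\beta'>1$, and $\Phi$ is $k$-body for some $k$.
\end{enumerate}
Every gapped ground state of an interaction with $\norm\Psi_{\beta'}<\infty$, $\beta'>2$, is split and satisfies {\rm(ii)}. Every $\omega\in\G$ is split and may be used in {\rm(iii)}.
\end{theorem}

The last two assertions follow from Theorem \ref{thm:split} and Lemma \ref{lem:P} below. For the others we need a criterion.

\begin{lemma}\label{lem:crit}
If a factor state $\psi$ is not disjoint from some product state $\chi_L\otimes\chi_R$, then $\psi\sim\psi|_{\A_L}\otimes\psi|_{\A_R}$. This applies if $\psi$ is split, or if $\norm{\psi-\chi_L\otimes\chi_R}<2$.
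\end{lemma}

\begin{proof}
The representation $\pi_\psi$ is quasi-equivalent to the reduction of $\pi_{\chi_L}\otimes\pi_{\chi_R}$ by a minimal central projection. The center of a tensor product is the tensor product of the centers, so this projection is a product of minimal central projections. Thus $\pi_\psi$ is quasi-equivalent to a tensor product of two factor representations. Both $\psi$ and the product of its restrictions are normal in this factor representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\omega_t=\omega\circ\tau_t$, which is a factor state. It suffices to find $t_0>0$ such that $\omega_t$ is split whenever $\omega_s$ is split and $0\le t-s\le t_0$. By Lemma \ref{lem:crit}, $\omega_s\sim\varphi:=\omega_s|_{\A_L}\otimes\omega_s|_{\A_R}$.

We compare the evolution of $\varphi$ with its time-dependent Hartree approximation. Fix $\La\supset\{0,1\}$ and write $H=H_\La(t)$. Purify the restrictions of $\omega_s$ to $\La\cap L$ and $\La\cap R$ by vectors $\xi_L(s),\xi_R(s)$ in finite-dimensional spaces $\mathcal H_L,\mathcal H_R$. With $\xi=\xi_L\otimes\xi_R$, solve
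\[
i\dot\xi_L=h_L\xi_L,\qquad i\dot\xi_R=(h_R-\ip{\xi,H\xi})\xi_R .
\]
Here $h_L$ is the partial expectation of $H$ in $\xi_R$, and $h_R$ is that in $\xi_L$. Norms are conserved, so the solution exists on $[s,1]$. Let $Q_L,Q_R$ project onto the orthogonal complements of $\xi_L,\xi_R$. Then
\begin{equation}\label{eq:hartree}
i\dot\xi=H\xi-Q_LQ_RH\xi .
\end{equation}
Up to a scalar, $h_L$ is the Hamiltonian of an interaction on $\La\cap L$ of norm at most $\norm\Phi_\beta$. So $\xi_L(t)$ represents $\omega\circ\theta_L$ on $\A_{\La\cap L}$, where $\theta_L$ is the composition of $\tau_s$ with the evolution by $h_L$. By Lemma \ref{lem:LR}, $\theta_L$ and its inverse satisfy \eqref{eq:theta}, uniformly in $\La,s,t$. The same holds on the right. We claim that
\begin{equation}\label{eq:claim}
\norm{Q_LQ_RH\xi}\le M
\end{equation}
for a constant $M\ge1$ independent of $\La,s,t$.

Assume this, and let $t_0=1/(2M)$. By \eqref{eq:hartree}, $\xi(t)$ is within $1/2$ of the exact evolution of $\xi(s)$. Thus $\varphi\circ\tau^\La_{t,s}$ is within distance $1$ of a product state on $\A_\La$. Taking a weak$^*$ limit point as $\La\uparrow\zz$, we find that the factor state $\varphi\circ\tau_{t,s}$ is within distance $1$ of a product state on $\A$. It is split by Lemma \ref{lem:crit}, and it is quasi-equivalent to $\omega_t$.

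It remains to prove \eqref{eq:claim}. Only terms meeting both $L$ and $R$ contribute to $Q_LQ_RH\xi$. In case (i) their norms have a finite sum, by \eqref{eq:sums}.

In case (ii), $\xi_L$ and $\xi_R$ satisfy \eqref{eq:P} with a uniform constant $P'$. Apply it on the left to $W=Q_RH(1-Q_R)\in\A_{\La\cap L}\otimes B(\mathcal H_R)$:
\[
\norm{Q_LQ_RH\xi}^2=\norm{Q_LW\xi}^2\le P'\sum_{x\in L}v_x(W)^2 .
\]
For a unitary $U$ at $x\in L$, apply it on the right to $[H,U]$, with matrix coefficients in $\A_{\La\cap L}$:
\[
\norm{[W,U]}^2=\norm{Q_R[H,U](1-Q_R)}^2\le P'\sum_{y\in R}v_y([H,U])^2\le16P'\norm\Phi_\beta^2\sum_{y\in R}F(x-y)^2 .
\]
Now \eqref{eq:sums} gives \eqref{eq:claim}.

In case (iii) we may assume $\beta=\beta'$. Choose $\nu\in(0,1)$ so that $G=F^{1-\nu}$ is summable. Let $\theta$ be $\theta_L$ or $\theta_R$. We show that for self-adjoint contractions $A\in\A_Y$ and $B\in\A_{Y'}$ with $|Y|,|Y'|\le k$,
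\begin{equation}\label{eq:G}
|\Cov_{\omega\circ\theta}(A,B)|\le C\sum_{x\in Y,\,x'\in Y'}G(x-x').
\end{equation}
This is trivial if $Y$ meets $Y'$. Otherwise $\theta(A)$ and $\theta(B)$ commute. Let $\tau^\Psi$ be the dynamics of $\Psi$ and let $f=\sum_{x\in Y,x'\in Y'}F(x-x')$. Lemma \ref{lem:LR} and \eqref{eq:theta} for $\theta^{\pm1}$ bound $\norm{[\theta(A),\tau^\Psi_p(\theta(B))]}$ by $CD(p)f$. It is also at most $C|p|$, since $\norm{\ad_\Psi(\theta(B))}\le C\sum_xv_x(\theta(B))\le C$. Hence it is at most $C|p|^\nu D(p)f^{1-\nu}$, and \eqref{eq:cov} gives \eqref{eq:G}.

Expand the terms of $H$ that meet both halves as $\sum_jc_jA_jB_j$. Here $A_j$ and $B_j$ are self-adjoint contractions on sets $Y_j\subset L$ and $Y_j'\subset R$ of size at most $k$, and the real coefficients satisfy $\sum_{j:\,x\in Y_j,\,y\in Y_j'}|c_j|\le CF(x-y)$. Then
\begin{align*}
\norm{Q_LQ_RH\xi}^2&=\sum_{i,j}c_ic_j\Cov_{\omega\circ\theta_L}(A_i,A_j)\Cov_{\omega\circ\theta_R}(B_i,B_j)\\
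&\le C\sum_{x,x'\in L}\sum_{y,y'\in R}F(x-y)G(x-x')G(y-y')F(x'-y').
\end{align*}
By Young's inequality on $\zz^2$, this is at most $C\norm G_1^2\sum_{x\in L,y\in R}F(x-y)^2$, which is finite.
\end{proof}

\begin{lemma}\label{lem:P}
A gapped ground state of an interaction with $\norm\Psi_\beta<\infty$, $\beta>2$, satisfies \eqref{eq:P}.
\end{lemma}

\begin{proof}
We use the filtered local terms of Hastings \cite{H06}. Let $\tau$ be the dynamics of $\Psi$, let $w$ be the weight function of the Appendix, and put $\bar w=w/\int w$. Define
\[
\Psi_x=\sum_{Z\ni x}|Z|^{-1}\Psi(Z),\qquad h_x=\int\bar w(t)\tau_t(\Psi_x)\,dt-\omega(\Psi_x).
\]
Then $h_x\Omega=0$. Lemma \ref{lem:LR} and \eqref{eq:v} give $\norm{[h_x,B]}\le C(F*v(B))(x)$ for matrix-valued $B$. For local $A$ we have, with absolute convergence,
\[
\sum_x[h_x,A]=\int\bar w(t)\,\tau_t\big(\ad_\Psi(\tau_{-t}(A))\big)\,dt=\ad_\Psi(A).
\]
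So, with $\Omega'=\Omega\otimes\zeta$, the gap gives $\gamma\norm{(Q\otimes1)A\Omega'}^2\le\sum_x\ip{A\Omega',h_xA\Omega'}$.

For fixed $x$ let $I_j=\{z:|z-x|<2^j-1\}$ and $A_j=\E_{I_j}A$, $j\ge0$. Then $A_0=A$, and $h_xA_j\Omega'=0$ for large $j$. Moreover
\[
\norm{A_j-A_{j+1}}\le p_j(x):=\sum_{z\in I_{j+1}}v_z(A),\qquad
\norm{h_xA_j\Omega'}\le q_j(x):=C\sum_{z\notin I_j}F(x-z)v_z(A),
\]
and $q_{j+1}\le q_j$. Telescoping yields $\ip{A\Omega',h_xA\Omega'}\le2\sum_jp_j(x)q_j(x)$. Young's inequality gives $\norm{p_j}_2\norm{q_j}_2\le C2^{j(2-\beta)}\norm{v(A)}_2^2$, which is summable in $j$.
\end{proof}

Below the exponent of case (i), some hypothesis on the state is necessary, even for commuting two-body dynamics.

\begin{proposition}\label{prop:sharp}
There are a pure split state $\omega$ and a time-independent two-body interaction with $\norm\Phi_2<\infty$ such that $\omega\circ\tau_t$ is not split for any $t\in(0,1]$.
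\end{proposition}

\begin{proof}
We work in a two-dimensional subspace at each site, with Pauli matrices $\sigma^1,\sigma^3$. For $j\ge0$ let $I_j=[2^j,2^{j+1}-1]$ and $I_j'=1-I_j$. These blocks partition $R$ and $L$. Let $\omega$ be the product over all blocks of the vectors $(|\!\uparrow\cdots\uparrow\rangle+|\!\downarrow\cdots\downarrow\rangle)/\sqrt2$. Set
\[
\Phi(\{x,y\})=\tfrac\pi4\,4^{-j}\sigma^3_x\sigma^3_y,\qquad x\in I_j',\ y\in I_j,
\]
and let all other terms vanish. Then $\norm\Phi_2\le4\pi$.

The two aligned configurations of a block span a qubit. On the qubits of $I'_j$ and $I_j$ the Hamiltonian acts as $\frac\pi4\sigma^3\otimes\sigma^3$. Let $A_j$ and $B_j$ be the products of $\sigma^1$ over $I_j'$ and $I_j$. In the pure state $\omega_t=\omega\circ\tau_t$ each has expectation $\cos(\pi t/2)$, while $\omega_t(A_jB_j)=1$. So $\Cov_{\omega_t}(A_j,B_j)=\sin^2(\pi t/2)$ for every $j$. If $\omega_t$ were split, it would be quasi-equivalent to the product of its restrictions by Lemma \ref{lem:crit}. Quasi-equivalent factor states agree asymptotically on distant observables \cite[Corollary 2.6.11]{BR}, so these covariances would tend to $0$.
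\end{proof}

\section{Application to SPT phases}

Let $\Xi$ be an antilinear $*$-automorphism of $\A$ with $\Xi^2=\mathrm{id}$ that preserves each onsite algebra, such as time reversal. A state is $\Xi$-invariant if $\omega(\Xi(A))=\overline{\omega(A)}$. If $\omega$ is pure and split, its GNS space is $\K_L\otimes\K_R$, and $\omega|_{\A_R}$ has a density matrix $\rho$ on $\K_R$. If $\omega$ is also $\Xi$-invariant, then $\Xi$ is implemented on $\K_R$ by an antiunitary $J$, unique up to phase, which commutes with $\rho$. The $\zz_2$-index of \cite{O} is $\hat\sigma(\omega)=J^2\in\{1,-1\}$. It is multiplicative under tensor products of chains.

\subsection{Extension of the $\zz_2$-index}

The invariance proofs in \cite{O,Moon} factorize the spectral flow across the cut. We prove continuity of the index directly, so that paths need not be differentiable.

\begin{theorem}\label{thm:index}
The index $\hat\sigma$ is defined and weak$^*$ continuous on the $\Xi$-invariant states in $\G$.

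In particular, let $\Psi(\cdot,s)$, $s\in[0,1]$, be admissible with common parameters, with each term continuous in $s$ and fixed by $\Xi$. Suppose each $\Psi(\cdot,s)$ has a unique ground state $\omega_s$, and that these have a common gap $\gamma$. Then $\hat\sigma(\omega_s)$ does not depend on $s$.
\end{theorem}

\begin{proof}
The index is defined by Theorem \ref{thm:split}. Let $\omega_j\to\omega$ be $\Xi$-invariant states in $\G$, with density matrices $\rho_j,\rho$. Suppose first that $\hat\sigma(\omega)=1$. Then $\rho$ has a $J$-fixed unit eigenvector with eigenvalue $\lambda>0$. By Kaplansky's theorem, the projection onto it is a strong limit of elements $0\le q\le1$ of $\A_R$. Replacing $q$ by $(q+\Xi(q))/2$, we may take them $\Xi$-invariant. Along this approximation $\tr(q\rho q\rho)\to\lambda^2$ and $\omega(q)\to\lambda$. Fix one $q$ with $\tr(q\rho q\rho)>\frac12\omega(q)^2$. By Lemma \ref{lem:purity} below,
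\[
\tr\big((q^{1/2}\rho_jq^{1/2})^2\big)>\tfrac12\big(\tr(q^{1/2}\rho_jq^{1/2})\big)^2
\]
for large $j$. If $\hat\sigma(\omega_j)=-1$, Kramers' theorem makes every nonzero eigenvalue of $q^{1/2}\rho_jq^{1/2}$ evenly degenerate, which contradicts this inequality. So $\hat\sigma(\omega_j)=1$ for large $j$.

In general, apply this to $\omega_j\otimes\omega\to\omega\otimes\omega$ in $\G(d^2,\beta,k,2K,\gamma)$. The limit has index $1$, so $\hat\sigma(\omega_j)\hat\sigma(\omega)=1$ eventually.

For a path, uniqueness makes each $\omega_s$ $\Xi$-invariant. Termwise convergence of interactions with bounded $\norm\cdot_\beta$ implies norm convergence of $\ad_\Psi(A)$ for local $A$, because
\begin{equation}\label{eq:tail}
\sum_{Z\ni x,\ \diam Z>r}\norm{\Psi(Z)}\le\norm\Psi_\beta\sum_{|z|>r/2}F(z).
\end{equation}
Hence every limit point of $\omega_{s'}$ as $s'\to s$ is a ground state of $\Psi(\cdot,s)$. So $s\mapsto\omega_s$ is weak$^*$ continuous.
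\end{proof}

\begin{lemma}\label{lem:purity}
If $\omega_j\to\omega$ weak$^*$ in $\G$, then $\tr(q\rho_jq\rho_j)\to\tr(q\rho q\rho)$ for every $q\in\A_R$ with $0\le q\le1$.
\end{lemma}

\begin{proof}
We work on two copies of the chain and mark the doubled objects with a hat. The states $\hat\omega_j=\omega_j\otimes\omega_j$ lie in $\G(d^2,\beta,k,2K,\gamma)$. Given $\ep>0$, take $r$ and $\delta\le\ep$ from Proposition \ref{prop:rigid} for this class. Let $S_j$ and $S_j'$ exchange the two right factors and the two left factors, respectively, of the doubled GNS space. Then $S_j\in\hat\M_j$ and $S_j\hat\Omega_j=S'_j\hat\Omega_j$. Define $S,S'$ in the same way for $\omega$. By Kaplansky's theorem there are unitaries $W\in\hat\A_R$ and $W'\in\hat\A_L$ such that
\[
\norm{(W-S)\hat\Omega},\quad\norm{(W-S)S\hat\Omega},\quad\norm{(W'-S')\hat\Omega}\ <\ \delta/4 .
\]
In particular $\norm{(W-W')\hat\Omega_j}<\delta/2$ for large $j$.

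We check the hypotheses of Proposition \ref{prop:rigid} for $u_j=WS_j$. On $\hat\A_R$, the vector $u_j\hat\Omega_j=S_j'W\hat\Omega_j$ gives the same state as $W\hat\Omega_j$. This is at distance less than $\delta$ from the state of $W'\hat\Omega_j$, which equals $\hat\omega_j$ on $\hat\A_R$. Next, all the $S_j$ implement the same automorphism of $\hat\A$. So the state of $u_j\hat\Omega_j$ converges weak$^*$ to that of $WS\hat\Omega$, which is within $\delta/2$ of $\hat\omega$. This gives the hypothesis on $\hat\A_{[-r,r]}$ for large $j$.

Consequently $\norm{S_j\hat\Omega_j-z_jW^*\hat\Omega_j}\le\sqrt{2\ep}$ for some phases $z_j$. The nonnegative number
\[
\tr(q\rho_jq\rho_j)=\ip{\hat\Omega_j,(q\otimes q)S_j\hat\Omega_j}
\]
is therefore within $\sqrt{2\ep}$ of $|\hat\omega_j((q\otimes q)W^*)|$. The latter converges to $|\hat\omega((q\otimes q)W^*)|$, which is within $\ep$ of $\tr(q\rho q\rho)$ because $\norm{W^*\hat\Omega-S\hat\Omega}<\delta/4$. Let $\ep\to0$.
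\end{proof}

\subsection{Comment on the area law}

The same estimates extend the area law of \cite{KS} to all $\beta>1$ for two-body interactions. The constant comes from compactness and is not explicit.

\begin{corollary}\label{cor:area}
Let $\Psi$ be admissible. Suppose that $H_\La=\sum_{Z\subset\La}\Psi(Z)$ has a simple lowest eigenvalue and gap at least $\gamma$. Then the von Neumann entanglement entropy of its ground state across any cut is bounded by a constant depending only on $d,\beta,k,K,\gamma$.
\end{corollary}

\begin{proof}
Translate the cut to the origin. Discard the terms not contained in $\La$, and add onsite terms $\gamma(1-|0\rangle\langle0|)$ outside $\La$. The ground state then extends to a state $\omega\in\G$.

Any sequence of admissible interactions has a subsequence converging termwise to an admissible interaction. By \eqref{eq:tail}, inequality \eqref{eq:gap} passes to the limit. So $\G$ is weak$^*$ compact. By Lemma \ref{lem:purity}, $\tr\rho^2$ is continuous on $\G$, and hence bounded below by some $c>0$. Write the ground state of $H_\La$ as $\sum_i\lambda_i^{1/2}e_i\otimes f_i$ with $\lambda_1\ge\lambda_2\ge\dots>0$. Then $\lambda_1\ge c$.

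Let $\mathcal S$ and $\mathcal V$ be the mean and variance of $-\log\lambda_i$ under the weights $\lambda_i$, so that $\mathcal S$ is the entropy. Since $\lambda_1(\mathcal S+\log\lambda_1)^2\le\mathcal V$, it suffices to bound $\mathcal V$. This is an entanglement spread estimate in the spirit of \cite{AHS}. Take $X=\La\cap R$ and choose unitaries $u_t\in\A_X$ with $u_tf_i=\lambda_i^{it}f_i$. They preserve $\omega$ on $\A_X$. For $O\in\A_\La$, the function $\omega(u_t^*Ou_t)$ extends to the entire function
\[
g_O(z)=\sum_{i,j}(\lambda_i\lambda_j)^{1/2}(\lambda_j/\lambda_i)^{iz}\ip{e_i\otimes f_i,O\,e_j\otimes f_j}.
\]
We have $|\omega(u_t)|^2=1-\mathcal Vt^2+O(t^4)$. So \eqref{eq:en1} gives $2\gamma\mathcal V\le g_V''(0)$, where $V$ is the sum of the crossing terms.

On the strip $|\operatorname{Im}z|\le1/2$, Cauchy-Schwarz gives
\[
|g_{A\otimes B}(z)|\le\sum_{i,j}(\lambda_i+\lambda_j)|\ip{e_i,Ae_j}|\,|\ip{f_i,Bf_j}|\le2\norm A\norm B .
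\]
If an analytic function $g$ is bounded by $a$ on $\rr$ and by $ae^\ell$ on this strip, with $\ell\ge1$, then the three lines theorem and Cauchy's estimate give $|g''(0)|\le8ea\ell^2$. We apply this in two ways.

For a crossing term $O=\Psi_3(Z)$, expand in matrix units on the smaller of $Z\cap X$ and $Z\setminus X$. We may then take $a=\norm O$ and $\ell=C\min(|Z\cap X|,|Z\setminus X|)$. These contributions have a bounded sum by \eqref{eq:three}.

Next let $O$ be the sum of the crossing terms of $\Psi_1+\Psi_2$ with $2^m\le\diam Z<2^{m+1}$. The function $g_O-g_O(0)$ is bounded by $a=C2^{m(1-\beta)}$ on $\rr$, by \eqref{eq:en2}, and by $C2^m$ on the strip. So we may take $\ell=C(1+m)$. Since $\sum_m(1+m)^22^{m(1-\beta)}<\infty$, we conclude that $\mathcal V\le C$.
\end{proof}

\section{Appendix: The GNS Hamiltonian and the weight function}

Let $\norm\Psi_\beta<\infty$ with $\beta>1$, let $\tau$ be its dynamics, and put $\mathcal D=\{A\in\A:\sum_xv_x(A)<\infty\}$. By \eqref{eq:v},
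\[
\norm{\ad_\Psi(A)}\le2\norm\Psi_\beta\sum_xv_x(A).
\]
For $A\in\mathcal D$, dominated convergence gives $\sum_xv_x(A-\E_{\La^c}A)\to0$. Hence $\mathcal D$ lies in the domain of the closure of $\ad_\Psi|_{\A_{loc}}$. It is dense, and $\tau$-invariant by Lemma \ref{lem:LR}. So $\A_{loc}$ is a core for the generator of $\tau$.

If $\omega$ satisfies \eqref{eq:gap}, it is therefore a $\tau$-ground state. By \cite[Proposition 5.3.19]{BR}, it is invariant and $e^{itH_\omega}\in\pi_\omega(\A)''$. The core property gives $H_\omega\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. Thus $|\Omega\rangle\langle\Omega|\in\pi_\omega(\A)''$, and $\omega$ is pure.

As in \cite{BMNS}, we use the weight function
\[
w(t)=\prod_{n\ge1}\Big(\frac{\sin a_nt}{a_nt}\Big)^2,\qquad a_n=\frac{c}{n\log^2(n+1)},\qquad\sum_na_n=\frac\gamma4 .
\]
It is the characteristic function of a symmetric probability density supported in $[-\gamma/2,\gamma/2]$. It follows that $\int w(t)e^{itE}dt=0$ and $\int_0^\infty w(t)t^{-1}\sin(tE)\,dt=\pi/2$ for $E\ge\gamma$. Given $\vartheta<1$, the first $\lfloor|t|^\vartheta\rfloor$ factors are each at most $e^{-2}$ for large $|t|$. So $w(t)\le C_\vartheta e^{-|t|^\vartheta}$, and $wD$ is integrable for the function $D$ of Lemma \ref{lem:LR}.

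Finally, let $A\in\A$ and $B\in\mathcal D$ be self-adjoint and commuting. Let $m$ be the restriction to $[\gamma,\infty)$ of the spectral measure of $H_\omega$ between $A\Omega$ and $B\Omega$. Its total mass is the real number $\Cov_\omega(A,B)$, its first absolute moment is finite, and
\[
\omega([A,\tau_t(B)-\tau_{-t}(B)])=4i\int\sin(tE)\,d(\operatorname{Re}m)(E).
\]
Integrating against $w(t)/t$ over $(0,\infty)$ gives $2\pi i\Cov_\omega(A,B)$. Hence, in the manner of \cite{HK},
\begin{equation}\label{eq:cov}
|\Cov_\omega(A,B)|\le\frac1{2\pi}\int_\rr\frac{w(t)}{|t|}\,\big|\omega([A,\tau_t(B)])\big|\,dt .
\end{equation}

\end{document}
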